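\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}

\title{\textbf{A Rao--Blackwell theorem for e-processes:\\ sufficiency costs exactly one nat}}
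\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Conditioning on a sufficient statistic improves an e-variable, but it can destroy the validity of an e-process under optional stopping.
We prove that the conditional geometric mean of any e-process given a transitive sufficient statistic, divided by $\ee$, is again an e-process for the full data filtration.
Every e-process for an exchangeable null can therefore be made invariant to the order of the observations.
The loss of e-power is at most one nat, at all horizons and against all exchangeable alternatives at once.
The constant is that of Carleman's inequality, and no other symmetrization has a smaller worst-case loss.
The same inequality determines the price of anytime validity relative to the num\'eraires.
For exponential-family nulls and alternatives with independent observations, conditional e-variables multiplied by a function of the sufficient statistic attain the minimax regret within one nat.
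For location models with an equivariant sufficient statistic, the minimax regret is, within one nat and at every horizon, the logarithm of the value of a single optimal stopping problem.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{E-processes, regret, and sufficiency}

Consider a sequence $X=(X_t)_{t\ge1}$ of observations in a measurable space $\cX$, and write $X^t=(X_1,\ldots,X_t)$ and $\cF_t=\sigma(X^t)$.
For a distribution $P$ of $X$ and an adapted process $V=(V_t)_{t\ge1}$ with values in $[0,\infty]$, let
\begin{equation}\label{eq:norm}
  \|V\|_P=\sup_\tau\E_P[V_\tau],
\end{equation}
where $\tau$ ranges over the bounded stopping times of $(\cF_t)$.
Given a set $\cP$ of null distributions, $E=(E_t)$ is an e-process if $\|E\|_P\le1$ for every $P\in\cP$.
Allowing unbounded or infinite stopping times gives the same class \citep[Lemma~6]{ramdas2020}.
An e-variable at horizon $t$ is a nonnegative $\cF_t$-measurable variable with expectation at most one under every $P\in\cP$.

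The e-power of an e-variable $E$ under an alternative $Q$ is $\E_Q[\log E]$, measured in nats.
Its largest value $\nu_t$ at horizon $t$ is attained by the num\'eraire \citep{grunwald2024,larsson2025}.
Following \citet{corenflos2026}, we define the regret and the minimax regret by
\begin{equation}\label{eq:regret}
  R_t(E)=\nu_t-\E_Q[\log E],\qquad\Gamma_T=\inf_{(E_t)}\max_{1\le t\le T}R_t(E_t),
\end{equation}
where the infimum is over all e-processes.
Thus $\Gamma_T$ is the price of anytime validity up to the horizon $T$.

At a fixed horizon, the search for an optimal e-variable starts by reducing the data to a sufficient statistic.
We ask whether this reduction is available for e-processes.
The simplest instance is the following.
If the observations are independent and identically distributed under both hypotheses, their order carries no information.
Can an e-process ignore the order without losing e-power?

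\subsection{Known results and open questions}

\citet[Theorem~1]{deroos2026} prove a Rao--Blackwell theorem for e-variables: conditioning on a sufficient statistic preserves validity and cannot decrease the e-power.
In their Appendix~A.4, they point out that the same operation need not preserve the e-process property.
Their remedy is to condition on a sufficient \emph{filtration}, and the result is then guaranteed to be valid only at the stopping times of that filtration.
This does not remove the order of the data, because the successive unordered samples determine it.
The classical theorem of \citet{bahadur1954} does not apply either.
It lets the statistician replace the stopping rule, whereas an e-process must be valid under all stopping rules.

Many e-processes in use do depend on the order, including betting with estimated stakes \citep{waudbysmith2024} and sequential universal inference with plug-in estimators \citep{wasserman2020}.
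Reverse martingales give confidence sequences for particular symmetric statistics \citep{manole2023}.
In response to a question of Gr\"unwald, \citet{corenflos2026} constructs a permutation-invariant e-process with the optimal rate of regret in one Gaussian model.
We know of no general result.

The minimax regret is correspondingly hard to determine.
\citet{koolen2022} give a duality theory on finite sample spaces, with a convex program indexed by all paths of the data.
For the null $\{\N(\theta,1)\}$ against the alternatives $\{\N(\mu,s^2)\}$, \citet{corenflos2026} proves that the minimax regret is $\{1-s^2+o(1)\}\log\log T$ if $s<1$ and that $\Gamma_T\le\log s$ if $s\ge1$.
His upper bound is $\log\eta_T$, where $\eta_T$ is the value of an optimal stopping problem, and for $s<1$ his lower bound matches it only to first order.
He asks whether $\Gamma_T\to\log s$ for $s>1$, and for which problems the regret is unbounded.
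For exponential families, \citet[Section~7]{hao2026} conjecture informally that conditional e-variables ``almost'' form an e-process, which \citet{corenflos2026} shows to be false if one requires bounded regret.

\subsection{Contributions}

Our main result is a Rao--Blackwell theorem for e-processes (Theorem~\ref{thm:rb}).
It replaces the conditional expectation by a conditional geometric mean or power mean.
In particular, if the null distributions are exchangeable and $(E_t)$ is any e-process, then so is
\begin{equation}\label{eq:sym}
  \tilde E_t=\frac1\ee\exp\biggl\{\frac1{t!}\sum_\sigma\log E_t(X_{\sigma(1)},\ldots,X_{\sigma(t)})\biggr\},
\end{equation}
where $\sigma$ ranges over the permutations of $\{1,\ldots,t\}$.
The null may be nonparametric, no regularity is required, and the stopping rule may use the order of the data.
Under every exchangeable alternative, \eqref{eq:sym} loses exactly one nat at each horizon.
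No construction has a smaller worst-case loss: requiring invariance to the order can raise the minimax regret by an amount arbitrarily close to one nat (Theorem~\ref{thm:price}).

The inequality behind this result also controls the price of anytime validity.
Theorem~\ref{thm:cond} shows that an optimal e-process is, within one nat, the conditional e-variable times a function of the sufficient statistic of the null.
For location models with an equivariant sufficient statistic, Theorem~\ref{thm:loc} describes all attainable regret sequences within one nat.
In particular, the upper bound $\log\eta_T$ of \citet{corenflos2026} exceeds the optimal value by at most one nat, for every $T$.
This characterizes bounded regret in these models.
In the Gaussian model, we obtain the minimax regret up to $O(1)$ for $s<1$, and the limit $\log s$ for $s>1$ under every nondegenerate Gaussian prior (Proposition~\ref{prop:gauss}).
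All proofs are in the Supplementary Material.

\section{Setting and a projection inequality}\label{sec:setting}

We assume throughout that, for each alternative $Q$ and each $t$, $\E_Q[\log^+E]$ is bounded over the e-variables $E$ at horizon $t$.
All e-powers are then well defined in $[-\infty,\infty)$.

Let $(\cH_t)$ be a filtration on a probability space with measure $\pr$, and let $\cS_t\subseteq\cH_t$ be $\sigma$-algebras, not necessarily increasing in $t$.
Following \citet{bahadur1954}, we call $(\cS_t)$ transitive if
\begin{equation}\label{eq:trans}
  \pr(B\mid\cH_t)=\pr(B\mid\cS_t)\qquad(B\in\cS_{t+1},\ t\ge1).
\end{equation}
If $\cS_t=\sigma(S_t)$ for a statistic $S_t$, this says that $(S_t)$ is a Markov chain with respect to $(\cH_t)$.
Unless stated otherwise, $\cH_t=\cF_t$.
We call $(\cS_t)$ sufficient for a set of distributions if, for every $t$ and every nonnegative $\cF_t$-measurable $f$, one version of $\E[f\mid\cS_t]$ serves for all of them.

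There are two basic examples.
The symmetric $\sigma$-algebras, which consist of the events of $\cF_t$ that are invariant under permutations of $X_1,\ldots,X_t$, are sufficient for the exchangeable distributions and transitive under each of them (Lemma~\ref{lem:markov}).
The running sum of the canonical statistic of an exponential family is sufficient for that family, and it is transitive under every distribution with independent observations.

For a variable $V$ with values in $[0,\infty]$, a $\sigma$-algebra $\cS$, and $0<p\le1$, define the conditional power means
\[
  \cM_p(V\mid\cS)=\E[V^p\mid\cS]^{1/p},\qquad\cM_0(V\mid\cS)=\inf_{k\ge2}\cM_{1/k}(V\mid\cS).
\]
If $\log^+V$ is integrable, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
  \log\cM_p(V\mid\cS)\ge\E[\log V\mid\cS]\qquad(0\le p\le1).
\end{equation}
Equality holds for $p=0$ when $\E[V\mid\cS]<\infty$, so $\cM_0$ is the conditional geometric mean.
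Let
\[
  c_p=(1-p)^{1/p}\quad(0<p<1),\qquad c_0=1/\ee.
\]
The following inequality is our main tool.
In it, $\|\cdot\|$ is defined by~\eqref{eq:norm} with the stopping times of $(\cH_t)$.

\begin{lemma}[Projection inequality]\label{lem:proj}
  Let $(\cS_t)$ be transitive, let $V$ be adapted to $(\cH_t)$ with values in $[0,\infty]$, and let $0\le p<1$.
  Then the process with terms $\cM_p(V_t\mid\cS_t)$ satisfies
  \[
    c_p\bigl\|\{\cM_p(V_t\mid\cS_t)\}_{t\ge1}\bigr\|\le\|V\|.
  \]
\end{lemma}

The idea is simplest for $p=0$.
Given a stopping time $\tau$, let $\phi_t=\pr(\tau=t\mid\cS_t)$ and $A_t=\phi_1+\cdots+\phi_t$.
The weights $\phi_t$ do not define a stopping rule, since $A_t$ may exceed one, but the discounted weights $\phi_t\ee^{-A_t}$ do.
Transitivity gives $\E[A_t\mid\cS_t]=\pr(\tau\le t\mid\cS_t)\le1$.
On the logarithmic scale, the discount therefore costs at most one nat on average.

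For $p>0$, we bound an exponential moment of $A_t$ by the argument of \citet{khasminskii1959} and \citet{garsia1973}, run backwards in time.
Replacing a stopping time by weights that depend on the current state is also the idea behind the Martin capacity of \citet{benjamini1995}.
Lemma~\ref{lem:proj} contains Doob's maximal inequality, which is the case of a constant filtration $(\cH_t)$ and decreasing $(\cS_t)$.
It also contains the inequalities of Hardy and Carleman \citep[Theorems~326 and~334]{hardy1952}, as Section~\ref{sec:proof-rb} shows.

\section{Sufficiency for e-processes}\label{sec:suff}

\subsection{The Rao--Blackwell theorem}

\begin{theorem}[Rao--Blackwell theorem for e-processes]\label{thm:rb}
  Let $\cQ$ be a set of alternatives.
  Let $(\cS_t)$ be sufficient for $\cP\cup\cQ$ and transitive under every $P\in\cP$.
  For an e-process $(E_t)$ and $0\le p<1$, let $\tilde E_t=c_p\cM_p(E_t\mid\cS_t)$.
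  \begin{enumerate}
  \item The process $(\tilde E_t)$ is an e-process with respect to $(\cF_t)$.
  \item For every $Q\in\cQ$ and every $t$, $\E_Q[\log\tilde E_t]\ge\E_Q[\log E_t]+\log c_p$.
    For $p=0$, the loss is at most one nat.
  \item Part~(i) fails if $c_p$ is replaced by any larger constant, and for $p=1$ it fails with every positive constant.
    This is so already for fair coin tosses and the symmetric $\sigma$-algebras.
  \end{enumerate}
\end{theorem}

With the symmetric $\sigma$-algebras and $p=0$, the process $\tilde E$ is~\eqref{eq:sym}.
We give two instances for a null of independent and identically distributed observations.

First, let the null densities be $f_\theta$, and let $\hat q(\cdot\mid x^k)$ be any predictive density fitted to $x^k$.
Let $\mathrm{CV}_{k,t}$ be the average of $\log\hat q(X_j\mid X_{i_1},\ldots,X_{i_k})$ over all distinct indices $i_1,\ldots,i_k,j\le t$.
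Applying~\eqref{eq:sym} to the e-process of \citet{wasserman2020} shows that
\[
  \exp\biggl\{\sum_{k=0}^{t-1}\mathrm{CV}_{k,t}-\sup_\theta\sum_{i=1}^t\log f_\theta(X_i)-1\biggr\}
\]
is an e-process.
Cross-validated likelihood ratios can thus be monitored continuously.

Second, let $f$ be an e-variable at horizon $k$, and let $U_t$ be the U-statistic with kernel $\log f$.
The product of $f$ over consecutive blocks of length $k$, set to zero between the multiples of $k$, is an e-process.
Hence the process equal to $\exp(tU_t/k-1)$ at the multiples of $k$, and to zero elsewhere, is an e-process.
This is an anytime-valid form of the blocking argument of \citet{hoeffding1963}.

It is not necessary to enumerate the permutations in order to report an e-value.
After stopping at $\tau$, draw $k\ge2$ independent uniform orderings of $X^\tau$, and multiply the geometric mean of the $k$ values of $E_\tau$ by $(1-1/k)^k\ge1/4$.
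Given the data, this variable has mean $\tilde E_\tau$ with $p=1/k$.
It is therefore an e-value, provided that the stopping rule does not see these draws.

Theorem~\ref{thm:rb} also has a form that mentions no null hypothesis.
It is a de Finetti theorem for forecasters who do not treat the data as exchangeable.

\begin{corollary}[Forecasters and urns]\label{cor:urn}
  Let $\cX$ be finite, let $F$ be any distribution on $\cX^\infty$, and write $F(x^t)=F(X^t=x^t)$.
  There exist a random $N\in\{0,1,\ldots,\infty\}$ and a sequence $(Z_i)_{i\le N}$, exchangeable given $N$, such that, for every $t\ge1$ and $x^t\in\cX^t$,
  \[
    \pr(N\ge t,\ Z^t=x^t)\ge\frac1\ee\prod_\sigma F(x_{\sigma(1)},\ldots,x_{\sigma(t)})^{1/t!}.
  \]
\end{corollary}

For a Bayesian model, the log-score averaged over the orderings of the data is the log marginal likelihood \citep{fong2020}.
Corollary~\ref{cor:urn} is an approximate converse.
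The order-averaged log-score of any forecaster exceeds by at most one nat the log marginal likelihood of a single prior over finite and infinite urns, for every data set of every size.

\subsection{The price of sufficiency}

Let $\Gamma_T^{\cS}$ be defined as $\Gamma_T$ in~\eqref{eq:regret}, with the infimum restricted to e-processes such that each $E_t$ is $\cS_t$-measurable.
Theorem~\ref{thm:rb}(iii) concerns one way of symmetrizing.
The next result shows that the loss of one nat cannot be avoided by another.

\begin{theorem}[Price of sufficiency]\label{thm:price}
  \leavevmode
  \begin{enumerate}
  \item If $(\cS_t)$ is sufficient for $\cP\cup\{Q\}$ and transitive under every $P\in\cP$, then $\Gamma_T\le\Gamma_T^{\cS}\le\Gamma_T+1$ for every $T$.
  \item For every $\varepsilon>0$, there exist a null of independent and identically distributed observations on $\Z$, an alternative that is a mixture of such distributions, and a horizon $T$ such that $\Gamma_T^{\cS}>\Gamma_T+1-\varepsilon$ for the symmetric $\sigma$-algebras.
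  \end{enumerate}
\end{theorem}

Thus optimal e-processes can depend on the order of exchangeable data, unlike num\'eraires, and the order is worth exactly one nat in the worst case.
In the example of part~(ii), the null parameter is essentially the sample minimum.
The better e-process uses the time at which this minimum was observed.

Part~(i) also simplifies computation.
Suppose that $\cX$ and $\cP$ are finite, that $Q$ is exchangeable, and that the observations are independent and identically distributed under the null.
By backward induction, the smallest supermartingale that dominates a symmetric process is symmetric.
Hence $\Gamma_T^{\cS}$ is the value of a convex program with $O(|\cP|T^{|\cX|})$ variables, indexed by the vectors of counts.
It determines $\Gamma_T$ within one nat, whereas the program on the full tree has a number of variables exponential in $T$.

\subsection{Conditional e-variables}

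The data can be reduced further, to a statistic that is sufficient for the null alone.
Suppose that $Q$ and all null distributions are equivalent on each $\cF_t$, and that $\cS_t=\sigma(S_t)$ is sufficient for $\cP$.
Let $L^P_t$ be the density of $Q$ with respect to $P$ on $\cF_t$, and let
\[
  h^P_t=1/\E_P[L^P_t\mid\cS_t],\qquad C_t=h^P_tL^P_t.
\]
Then $h^P_t$ is the likelihood ratio of $P$ against $Q$ for the statistic $S_t$.
The variable $C_t$ does not depend on $P$, and it is the conditional e-variable of \citet{hao2026}.
Let $\Gamma_T^{\mathrm c}$ be the minimax regret among the e-processes of the form $C_tw_t(S_t)$.

\begin{theorem}[Conditioning]\label{thm:cond}
  Suppose in addition that $(S_t)$ is transitive under $Q$.
  \begin{enumerate}
  \item For every e-process $(E_t)$, there are functions $w_t$ such that $\{C_tw_t(S_t)\}$ is an e-process with regret at most $R_t(E_t)+1$ at every $t$.
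  \item For every $T$, $\Gamma_T\le\Gamma_T^{\mathrm c}\le\Gamma_T+1$.
    Moreover, $\Gamma_T^{\mathrm c}$ depends only on the distribution of the Markov chain $(S_t)$ under $Q$ and on the marginal distributions of the $S_t$ under the null.
  \end{enumerate}
\end{theorem}

The theorem covers every exponential-family null and every locally equivalent alternative with independent observations, without asymptotics.
It gives a positive counterpart to the conjecture of \citet{hao2026}.
The conditional e-variables may be far from an e-process, but within one nat they need only be corrected by a function of the statistic on which they condition.

\section{Location models}\label{sec:loc}

\subsection{The minimax regret within one nat}

Let $\cX$ be $\R^d$ or $\Z^d$.
For distributions $P_0$ and $Q_0$ of $X$, let $P_\theta$ and $Q_\theta$ be the distributions of $(X_t+\theta)_{t\ge1}$ under $P_0$ and $Q_0$.
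We test $\cP=\{P_\theta:\theta\in\cX\}$ against $\{Q_\mu:\mu\in\cX\}$.
Let $Y^t=(X_i-X_1)_{i\le t}$ be the maximal invariant.
We make three assumptions.
\begin{itemize}
\item[(A1)] On each $\cF_t$, $P_0$ and $Q_0$ are equivalent, and $\mathrm{KL}(Q_0\|P_0)<\infty$.
\item[(A2)] There are statistics $S_t\in\cX$ with $S_t(x_1+\theta,\ldots,x_t+\theta)=S_t(x^t)+\theta$ such that, under $P_0$ and under $Q_0$, $S_t$ is integrable and independent of $Y^t$.
\item[(A3)] The sequence $(S_t)$ is transitive under $Q_0$.
\end{itemize}
They hold for two Gaussian location families with arbitrary nonsingular covariances, with $S_t$ the sample mean.
They also hold for two shifted exponential or geometric families, with $S_t$ the minimum, and for two gamma scale families after taking logarithms.

Let $E^\circ_t$ be the likelihood ratio of $Q_0$ against $P_0$ for $Y^t$.
Let $h_t=h_t(S_t)$ be the likelihood ratio of $P_0$ against $Q_0$ for $S_t$.
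At a single horizon, the largest worst-case e-power is $g_t=\E_{Q_0}[\log E^\circ_t]$ \citep{perezortiz2024}; see also Lemma~\ref{lem:avg}.
We therefore define
\[
  R^\circ_t(E)=g_t-\inf_\mu\E_{Q_\mu}[\log E],\qquad
  \Gamma^\circ_T=\inf_{(E_t)}\max_{1\le t\le T}R^\circ_t(E_t),\qquad
  \eta_T=\sup_{\tau\le T}\E_{Q_0}[h_\tau].
\]
The infimum is over all e-processes, invariant or not.

\begin{theorem}[Attainable regrets]\label{thm:loc}
  Assume (A1)--(A3), and let $r=(r_t)_{t\ge1}$ be a sequence in $[0,\infty]$.
  \begin{enumerate}
  \item If $\|\ee^{-r}h\|_{Q_0}\le1$, then $(\ee^{-r_t}E^\circ_t)$ is an e-process, and its regret $R^\circ_t$ is $r_t$.
  \item If some e-process satisfies $R^\circ_t(E_t)\le r_t$ for every $t$, then $\|\ee^{-r}h\|_{Q_0}\le\ee$.
  \item For every $T$,
    \[
      \log\eta_T-1\le\Gamma^\circ_T\le\log\eta_T,
    \]
    and the constant $1$ cannot be reduced.
    In particular, $\Gamma^\circ_T$ is bounded if and only if $\|h\|_{Q_0}<\infty$.
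  \end{enumerate}
\end{theorem}

Part~(i) and the upper bound in~(iii) are the rescaling argument of \citet[Proposition~1]{corenflos2026}.
The new part is the converse~(ii).
After averaging over translations, an e-process is essentially $E^\circ_t$ times a function of $Y^t$.
This function is independent of $S_t$, so its conditional geometric mean given $S_t$ is a constant.
By Lemma~\ref{lem:proj}, deterministic rescalings of $E^\circ_t$ are therefore optimal within one nat.

\subsection{The Gaussian location model}

Let the observations be independent, with distribution $\N(0,1)$ under $P_0$ and $\N(0,s^2)$ under $Q_0$.
Then $S_t$ is the sample mean $\bar X_t$, and
\[
  h_t=s\exp\{(1-s^2)t\bar X_t^2/(2s^2)\}.
\]
Here $\eta_T$ is the quantity so denoted by \citet{corenflos2026}.
For $s<1$, the worst-case regret in his Theorem~1 is $\kappa+\Gamma^\circ_T$, where $\kappa=(s^2-1-\log s^2)/2$.

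\begin{proposition}\label{prop:gauss}
  As $T\to\infty$, the following hold.
  \begin{enumerate}
  \item If $s<1$, then $\Gamma^\circ_T=(1-s^2)(\log\log T+\frac12\log\log\log T)+O(1)$.
  \item If $s>1$, then $\Gamma^\circ_T\to\log s$.
    Moreover, $\Gamma_T\to\log s$ for the alternative $Q=\int Q_\mu\,\N(0,\rho^2)(\dd\mu)$, for every $\rho>0$.
  \end{enumerate}
\end{proposition}

Part~(ii) answers the first open question of \citet{corenflos2026} for $\rho>0$; it does not cover $\rho=0$.
No nat is lost in this limit.
The proof stops at a small rate over many time scales, so that the discount in Lemma~\ref{lem:proj} is nearly deterministic.

\section{Discussion}

Up to one nat, e-processes admit the three classical reductions of the data: by sufficiency, by conditioning, and, in the location models above, by invariance.
The loss does not depend on the horizon or on the dimension of the model.
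It can therefore be neglected whenever the price of anytime validity grows, however slowly.

Some limits of these results should be kept in mind.
The comparison of e-powers is made at each fixed horizon, as in~\eqref{eq:regret}, while validity holds at all stopping times.
Formula~\eqref{eq:sym} is proved for exchangeable nulls, and it does not cover nulls defined only by conditional moments.
Evaluating it exactly can be expensive, and the Monte Carlo version is justified only when drawn after stopping.

Finally, we have not found a closed-form criterion for $\Gamma_T\to\infty$ that applies to every pair $(\cP,Q)$.
Theorem~\ref{thm:cond} reduces this question to the Markov chain of the sufficient statistic, and Theorem~\ref{thm:loc} settles it for the location models that satisfy (A1)--(A3).
In general, the correction $w_t$ of Theorem~\ref{thm:cond} may depend on the value of that statistic, and an explicit nearly optimal choice remains to be found.

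\clearpage
\appendix
\setcounter{section}{0}\def\thesection{S\arabic{section}}
\setcounter{equation}{0}\def\theequation{S\arabic{equation}}
\setcounter{lemma}{0}\def\thelemma{S\arabic{lemma}}

\begin{center}
\Large Supplementary material
\end{center}

\section{Proofs}

We write $H_T=\sum_{t\le T}1/t$, and we use the convention $0\times\infty=0$ in expectations.

\subsection{Technical results}

\begin{lemma}[Transitivity]\label{lem:markov}
  \leavevmode
  \begin{enumerate}
  \item Let $(\cS_t)$ be transitive, let $u\le t$, and let $\cR_{u,t}=\cS_u\vee\cdots\vee\cS_t$.
    Then $\E[f\mid\cR_{u,t}]=\E[f\mid\cS_u]$ for every bounded $\cH_u$-measurable $f$.
  \item The symmetric $\sigma$-algebras are sufficient for the exchangeable distributions and transitive under each of them.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Let $g=g_u\cdots g_t$, with $g_v$ bounded and $\cS_v$-measurable.
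  Applying~\eqref{eq:trans} at the times $t-1,\ldots,u$ shows that $\E[g\mid\cH_u]$ has an $\cS_u$-measurable version.
  Hence
  \[
    \E[fg]=\E\bigl[f\,\E[g\mid\cH_u]\bigr]=\E\bigl[\E[f\mid\cS_u]\,\E[g\mid\cH_u]\bigr]=\E\bigl[\E[f\mid\cS_u]\,g\bigr].
  \]
  A monotone class argument extends this to every bounded $\cR_{u,t}$-measurable $g$.

  (ii) Let $f\ge0$ be $\cF_t$-measurable, and let $\bar f$ be its average over the permutations of $X_1,\ldots,X_t$.
  Under an exchangeable distribution, $\E[f\ind_B]=\E[\bar f\ind_B]$ for every event $B$ that is invariant under these permutations.
  Taking $B\in\cS_t$ gives $\E[f\mid\cS_t]=\bar f$, which proves sufficiency.
  Taking $B\in\cS_{t+1}$ gives $\E[f\ind_B]=\E[\bar f\,\pr(B\mid\cS_t)]=\E[f\,\pr(B\mid\cS_t)]$, which is~\eqref{eq:trans}.
\end{proof}

\begin{lemma}[Randomized stopping]\label{lem:random}
  Let $V$ and $\psi$ be nonnegative adapted processes with $\sum_{t\le T}\psi_t\le1$.
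  Then $\sum_{t\le T}\E[\psi_tV_t]\le\|V\|$.
\end{lemma}

\begin{proof}
  For $x\in[0,1)$, let $\tau_x$ be the first $t\le T$ with $\psi_1+\cdots+\psi_t>x$, or $T$ if there is none.
  This is a stopping time, and $\{x:\tau_x=t\}$ has Lebesgue measure at least $\psi_t$.
  Thus $\sum_{t\le T}\E[\psi_tV_t]\le\int_0^1\E[V_{\tau_x}]\dd x\le\|V\|$.
\end{proof}

The last technical result concerns the location models of Section~\ref{sec:loc}.
There, $X^t$ and $(S_t,Y^t)$ determine each other.
By (A1) and (A2), the density of $P_0$ with respect to $Q_0$ on $\cF_t$ is $h_t/E^\circ_t$, and we take both factors to be positive and finite.
Splitting a bounded stopping time according to its values gives, for every nonnegative adapted $W$,
\begin{equation}\label{eq:change}
  \|E^\circ W\|_{P_0}=\|hW\|_{Q_0}.
\end{equation}
For $n\ge1$, let $\pi_n$ be the distribution on $\cX$ with density proportional to $\exp(-|\theta|/n)$ with respect to the Lebesgue or counting measure.
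Let $Q^{(n)}=\int Q_\mu\,\pi_n(\dd\mu)$, and let $m_t=\E_{P_0}|S_t|+\E_{Q_0}|S_t|$.
We write $x^t+\theta$ for $(x_1+\theta,\ldots,x_t+\theta)$.

\begin{lemma}[Averaging over translations]\label{lem:avg}
  Assume (A1) and (A2).
  For an e-process $(E_t)$, let $\bar E_t(x^t)=\int E_t(x^t+\theta)\pi_n(\dd\theta)$, and write $W_t=\bar E_t/E^\circ_t$ as $W_t(S_t,Y^t)$.
  \begin{enumerate}
  \item We have $\|hW\|_{Q_0}\le1$.
  \item For every $z\in\cX$,
    \[
      \E_{Q_0}[\log W_t(z,Y^t)]\ge\E_{Q^{(n)}}[\log E_t]-g_t-(|z|+\E_{Q_0}|S_t|)/n.
    \]
  \item For the alternative $Q^{(n)}$, $g_t\le\nu_t\le g_t+m_t/n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) If $\tau$ is a stopping time, then so is $x\mapsto\tau(x-\theta)$.
  Hence the process $E_t(X^t+\theta)$ has norm at most one under $P_0$ for each $\theta$.
  Fubini's theorem gives $\|\bar E\|_{P_0}\le1$, and~\eqref{eq:change} gives the claim.

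  (ii) We first check integrability.
  Let $L=\dd Q_0/\dd P_0$ on $\cF_t$.
  If $f\ge0$ is $\cF_t$-measurable and $\E_{P_0}[f]\le1$, then $\log^+f\le f/L+\log^+L$ gives $\E_{Q_0}[\log^+f]\le1+\E_{Q_0}[\log^+L]<\infty$.
  This bound applies to $\bar E_t$ and, uniformly in $\theta$, to $E_t(X^t+\theta)$.
  It also verifies the standing assumption of Section~\ref{sec:setting} for $Q_\mu$ and $Q^{(n)}$.
  Moreover, $\log E^\circ_t$ is $Q_0$-integrable, because $g_t\le\mathrm{KL}(Q_0\|P_0)$ on $\cF_t$.

  Jensen's inequality and Fubini's theorem now give $\E_{Q_0}[\log\bar E_t]\ge\E_{Q^{(n)}}[\log E_t]$.
  A translation by $v$ changes the density of $\pi_n$ by a factor between $\ee^{-|v|/n}$ and $\ee^{|v|/n}$.
  The same is then true of $\bar E_t$.
  Since $E^\circ_t$ is invariant, $W_t(z,Y^t)$ lies within a factor $\ee^{|z-S_t|/n}$ of $W_t(S_t,Y^t)$.
  Taking logarithms and expectations proves~(ii).

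  (iii) The e-variable $E^\circ_t$ has e-power $g_t$ under every $Q_\mu$, so $\nu_t\ge g_t$.
  Any e-variable $E_t$ extends to an e-process that is zero at all other times.
  By~(i), independence, and Jensen's inequality,
  \[
    1\ge\E_{Q_0}[h_tW_t]=\int\E_{Q_0}[W_t(z,Y^t)]\,P_0(S_t\in\dd z)\ge\exp\int\E_{Q_0}[\log W_t(z,Y^t)]\,P_0(S_t\in\dd z).
  \]
  Part~(ii) then gives $\E_{Q^{(n)}}[\log E_t]\le g_t+m_t/n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:proj}}

\begin{proof}
  Let $0<p<1$, and let $\tau$ be a stopping time bounded by $T$.
  Define $\phi_t=\pr(\tau=t\mid\cS_t)\in[0,1]$ and
  \[
    B_{u,t}=\prod_{v=u}^t(1-p\phi_v)^{-1},\qquad B_t=B_{1,t},\qquad D_t=B_t^{-(1-p)/p},
  \]
  with empty products equal to one.
  These variables are bounded, and $1\le B_{u,t}\le B_t$.

  We first bound $B_t$.
  Since $B_{u,t}-B_{u+1,t}=p\phi_uB_{u,t}$, we have
  \[
    B_t-1=p\sum_{u=1}^t\phi_uB_{u,t}.
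  \]
  The variable $B_{u,t}$ is $\cR_{u,t}$-measurable, and $\cS_t\subseteq\cR_{u,t}$.
  By Lemma~\ref{lem:markov}(i), $\phi_u=\pr(\tau=u\mid\cR_{u,t})$.
  Therefore
  \[
    \E[\phi_uB_{u,t}\mid\cS_t]=\E[\ind(\tau=u)B_{u,t}\mid\cS_t]\le\E[\ind(\tau=u)B_t\mid\cS_t].
  \]
  Summing over $u$ gives $\E[B_t\mid\cS_t]-1\le p\,\E[B_t\mid\cS_t]$, that is,
  \begin{equation}\label{eq:moment}
    \E[B_t\mid\cS_t]\le(1-p)^{-1}.
  \end{equation}

  Next, $(D_t)$ is adapted and nonincreasing, with $D_0=1$, and
  \[
    D_{t-1}/D_t=(1-p\phi_t)^{-(1-p)/p}\ge\exp\{(1-p)\phi_t\}\ge1+(1-p)\phi_t.
  \]
  Thus $(1-p)\phi_tD_t\le D_{t-1}-D_t$, and these weights sum to at most one.
  Lemma~\ref{lem:random} gives
  \begin{equation}\label{eq:discount}
    (1-p)\sum_{t\le T}\E[\phi_tD_tV_t]\le\|V\|.
  \end{equation}

  Finally, $V_t^p=(D_tV_t)^pB_t^{1-p}$.
  The conditional H\"older inequality and~\eqref{eq:moment} give
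  \[
    \cM_p(V_t\mid\cS_t)\le\E[D_tV_t\mid\cS_t]\,\E[B_t\mid\cS_t]^{(1-p)/p}\le(1-p)^{-(1-p)/p}\,\E[D_tV_t\mid\cS_t].
  \]
  Since $\cM_p(V_t\mid\cS_t)$ and $\phi_t$ are $\cS_t$-measurable, it follows from~\eqref{eq:discount} that
  \begin{align*}
    \sum_{t\le T}\E[\ind(\tau=t)\cM_p(V_t\mid\cS_t)]&=\sum_{t\le T}\E[\phi_t\cM_p(V_t\mid\cS_t)]\\
    &\le(1-p)^{-(1-p)/p}\sum_{t\le T}\E[\phi_tD_tV_t]\le(1-p)^{-1/p}\|V\|.
  \end{align*}
  This proves the lemma for $p>0$.
  The case $p=0$ follows because $\cM_0\le\cM_{1/k}$ and $c_{1/k}\to1/\ee$ as $k\to\infty$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:rb} and Corollary~\ref{cor:urn}}\label{sec:proof-rb}

\begin{proof}[Proof of Theorem~\ref{thm:rb}]
  By sufficiency, one version of $\cM_p(E_t\mid\cS_t)$ serves for all of $\cP\cup\cQ$.
  Lemma~\ref{lem:proj} under each $P\in\cP$ gives $\|\tilde E\|_P\le\|E\|_P\le1$, which is~(i).
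  Taking expectations in~\eqref{eq:jensen} under $Q$ gives~(ii).

  For~(iii), let $P$ be the distribution of fair coin tosses, and let $(a_u)_{u\le T}$ be a probability vector.
  Let $F$ give mass $a_u$ to the binary sequence whose only one is at position $u$.
  Then $E_t=2^tF(X^t)$ is a martingale under $P$ with mean one.
  Let $\tau$ be the time of the first one, truncated at $T$.
  For $t\le T$, the first one occurs at $t$ with probability $2^{-t}$.
  On this event, $E_t$ takes the values $2^ta_1,\ldots,2^ta_t$ with equal frequency over the orderings of the data.
  Hence
  \begin{equation}\label{eq:hardy}
    \sum_{t\le T}\E_P[\ind(\tau=t)\cM_p(E_t\mid\cS_t)]\ge\sum_{t\le T}\biggl(\frac1t\sum_{u\le t}a_u^p\biggr)^{1/p},
  \end{equation}
  with $(a_1\cdots a_t)^{1/t}$ as the summand for $p=0$.
  Together with part~(i), this gives the inequalities of Hardy and Carleman.

  Take $a_u=1/(uH_T)$.
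  The right-hand side of~\eqref{eq:hardy} is then $H_T^{-1}\sum_{t\le T}\gamma_t/t$, where $\gamma_t=t(t^{-1}\sum_{u\le t}u^{-p})^{1/p}$ for $p>0$ and $\gamma_t=t(t!)^{-1/t}$ for $p=0$.
  As $t\to\infty$, $\gamma_t$ tends to $1/c_p$ if $p<1$, and to infinity if $p=1$.
  The weighted average has the same limit as $T\to\infty$, which proves~(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:urn}]
  Let $G(x^t)$ be the right-hand side in the statement, with $G(\emptyset)=0$.
  Let $P$ make the observations independent and uniform on $\cX$.
  By Theorem~\ref{thm:rb}, applied to the martingale $F(X^t)/P(X^t)$, the process $G(X^t)/P(X^t)$ has norm at most one.
  For each $T$, define $\Lambda_T(x^T)=G(x^T)$ and, for $t<T$,
  \[
    \Lambda_T(x^t)=\max\Bigl\{G(x^t),\ \sum_{a\in\cX}\Lambda_T(x^ta)\Bigr\}.
  \]
  This is backward induction for the optimal stopping of $G(X^t)/P(X^t)$, multiplied by $P(x^t)$, so $\Lambda_T(\emptyset)\le1$.
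  Each $\Lambda_T(x^t)$ is symmetric in $x^t$ and nondecreasing in $T$.
  The limit $\Lambda$, with $\Lambda(\emptyset)$ raised to one, is symmetric and satisfies $\Lambda\ge G$ and $\Lambda(x^t)\ge\sum_a\Lambda(x^ta)$.

  Generate a sequence that, after $x^t$, continues with $a$ with probability $\Lambda(x^ta)/\Lambda(x^t)$ and otherwise ends.
  If $N$ is its length, then $\pr(N\ge t,Z^t=x^t)=\Lambda(x^t)\ge G(x^t)$.
  Both
  \[
    \pr(N=t,Z^t=x^t)=\Lambda(x^t)-\sum_a\Lambda(x^ta),\qquad\pr(N=\infty,Z^t=x^t)=\lim_{k\to\infty}\sum_{y\in\cX^k}\Lambda(x^ty)
  \]
  are symmetric in $x^t$.
  The sequence is therefore exchangeable given $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:price}}\label{sec:proof-price}

\begin{proof}
  Part~(i) follows from Theorem~\ref{thm:rb} with $p=0$.

  For~(ii), fix $T\ge2$ and $0<\delta<T^{-2}$, and let $b=1-\delta$.
  We use the location model on $\Z$ with independent observations and
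  \[
    P_0(X_i=k)=(1-\delta)\delta^k,\qquad Q_0(X_i=k)=\delta b^k\qquad(k\ge0).
  \]
  Let $S_t=\min_{i\le t}X_i$.
  Both likelihoods factor into a function of $S_t$ and a function of $\sum_i(X_i-S_t)$, and (A1)--(A3) hold.
  The variable $E^\circ_t$ is symmetric, and $h_t(0)=(1-\delta^t)/(1-b^t)$.
  The alternative is $Q^{(n)}$.
  Let $J_t$ be the first index $i\le t$ with $X_i=S_t$, and let $\zeta$ be the first $t$ with $X_t=0$.
  Write $m=\max_{t\le T}m_t$.

  \emph{An e-process that uses the order.}
  Let $a_1=1$ and $a_j=(j-1)^{j-1}/j^j$, a variant of P\'olya's weights for Carleman's inequality.
  The sequence $(a_j)$ decreases, $a_1\cdots a_t=t^{-t}$, and $ja_j\to1/\ee$.
  Define
  \[
    E_t=E^\circ_t\,\frac{t\,a_{J_t}}K\,\ind(t\le T),\qquad K=T^2\delta+\frac{T\delta}{1-b^T}\sum_{j\le T}a_j.
  \]
  This process is invariant under translations.
  By~\eqref{eq:change}, it is an e-process if $\E_{Q_0}[h_\tau\,\tau\,a_{J_\tau}]\le K$ for every stopping time $\tau\le T$.
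  The event $\{S_\tau\ge1\}$ contributes at most
  \[
    T\sum_{t\le T}\E_{Q_0}[h_t\ind(S_t\ge1)]=T\sum_{t\le T}\delta^t\le T^2\delta.
  \]
  On $\{S_\tau=0\}$, we have $J_\tau=\zeta\le T$ and $\tau h_\tau(0)\le\tau/(1-b^\tau)\le T/(1-b^T)$.
  Since $Q_0(\zeta=j)\le\delta$, this event contributes at most the second term of $K$.

  An index drawn uniformly among the minimizers of $X_1,\ldots,X_t$ is uniform on $\{1,\ldots,t\}$ and is at least $J_t$.
  Hence $\E_{Q_\mu}[\log(t\,a_{J_t})]\ge\log t+t^{-1}\log(a_1\cdots a_t)=0$.
  The e-power of $E_t$ under every $Q_\mu$ is thus at least $g_t-\log K$.
  With Lemma~\ref{lem:avg}(iii), we obtain
  \begin{equation}\label{eq:ex-upper}
    \Gamma^\circ_T\le\log K,\qquad\Gamma_T\le\log K+m/n.
  \end{equation}
  As $\delta\to0$, $K\to\sum_{j\le T}a_j$.

  \emph{Symmetric e-processes.}
  Now let $(E_t)$ be any symmetric e-process with regret at most $r<\infty$ at every $t\le T$.
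  Let $W_t$ be as in Lemma~\ref{lem:avg}, and let $w_t=W_t(0,Y^t)$, which is a symmetric function of $X^t$.
  All expectations below are under $Q_0$.
  With $r'=r+m/n$, Lemma~\ref{lem:avg} gives
  \[
    \E[\log w_t]\ge-r',\qquad(1-\delta)\E[w_t]\le P_0(S_t=0)\E[w_t]\le\E[h_tW_t]\le1.
  \]
  Let $\Omega_t$ be the event that the minimum of $X^t$ is attained only once.
  Almost surely, $\{\zeta=t\}=\{S_t=0\}\cap\Omega_t\cap\{J_t=t\}$.
  The last two events depend only on $Y^t$, which is independent of $S_t$.
  Stopping at $\zeta\wedge T$ and using exchangeability gives
  \begin{equation}\label{eq:ex-stop}
    1\ge\sum_{t\le T}\E[h_tW_t\ind(\zeta=t)]=\sum_{t\le T}\frac{P_0(S_t=0)}t\,\E[w_t\ind_{\Omega_t}]\ge(1-\delta)\sum_{t\le T}\frac{\E[w_t\ind_{\Omega_t}]}t.
  \end{equation}
  Two given observations coincide with probability at most $\delta$, so $\beta=Q_0(\Omega_t^c)\le T^2\delta$.
  Jensen's inequality on $\Omega_t$ and on its complement gives
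  \[
    -r'\le(1-\beta)\log\frac{\E[w_t\ind_{\Omega_t}]}{1-\beta}+\beta\log\frac1{(1-\delta)\beta}.
  \]
  Hence $\log\E[w_t\ind_{\Omega_t}]\ge-(r'+\epsilon_\delta)/(1-T^2\delta)$, where $\epsilon_\delta\ge0$ depends only on $\delta$ and $T$, and tends to zero with $\delta$.
  Substituting in~\eqref{eq:ex-stop} and taking the infimum over $r$ gives
  \begin{equation}\label{eq:ex-lower}
    \Gamma_T^{\cS}\ge(1-T^2\delta)\log\{(1-\delta)H_T\}-\epsilon_\delta-m/n.
  \end{equation}

  Let $n\to\infty$ and then $\delta\to0$ in~\eqref{eq:ex-upper} and~\eqref{eq:ex-lower}.
  The resulting lower bound on $\Gamma_T^{\cS}-\Gamma_T$ tends to $\log(H_T/\sum_{j\le T}a_j)$.
  Since $ja_j\to1/\ee$, this quantity tends to one as $T\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cond}}

\begin{proof}
  By sufficiency, the density of one null distribution with respect to another on $\cF_t$ is $\cS_t$-measurable.
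  It therefore cancels in $C_t$, which does not depend on $P$.
  We have $\E_P[C_t]=1$ and $\E_Q[1/C_t]=1$, so $\log C_t$ is $Q$-integrable.
  Since $C_t/L^P_t=h^P_t$, every nonnegative adapted $W$ satisfies
  \begin{equation}\label{eq:cond-change}
    \E_P[C_tW_t]=\E_Q[h^P_tW_t],\qquad\|CW\|_P=\|h^PW\|_Q.
  \end{equation}

  (i) Let $W_t=E_t/C_t$ and $w_t(S_t)=\ee^{-1}\cM_0(W_t\mid\cS_t)$, with the conditional mean taken under $Q$.
  Since $h^P_t$ is $\cS_t$-measurable, $\cM_0(h^P_tW_t\mid\cS_t)=h^P_t\cM_0(W_t\mid\cS_t)$.
  Lemma~\ref{lem:proj} under $Q$ and~\eqref{eq:cond-change} give, for every $P\in\cP$,
  \[
    \|Cw\|_P=\|h^Pw\|_Q\le\|h^PW\|_Q=\|E\|_P\le1.
  \]
  By~\eqref{eq:jensen}, $\E_Q[\log(C_tw_t)]\ge\E_Q[\log E_t]-1$.

  (ii) The inequalities follow from~(i).
  By transitivity and backward induction, $\|h^Pw\|_Q$ is determined by the functions $h^P_tw_t$ and the distribution of the chain $(S_t)$ under $Q$.
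  If $C_tW_t$ is an e-variable, then so is $C_t\E_Q[W_t\mid\cS_t]$ by~\eqref{eq:cond-change}, and its e-power is no smaller.
  Hence
  \[
    R_t(C_tw_t)=\sup_v\E_Q[\log v(S_t)]-\E_Q[\log w_t(S_t)],
  \]
  where $v\ge0$ ranges over the functions with $\sup_{P\in\cP}\E_Q[h^P_tv(S_t)]\le1$.
  Both the constraints and the objective of $\Gamma_T^{\mathrm c}$ thus involve only the distributions named in the statement.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loc}}

\begin{proof}
  (i) The process $(\ee^{-r_t}E^\circ_t)$ is invariant, so its norm is the same under every $P_\theta$.
  By~\eqref{eq:change}, this norm is $\|\ee^{-r}h\|_{Q_0}$.
  Its e-power is $g_t-r_t$ under every $Q_\mu$.

  (ii) For every $n$, $\E_{Q^{(n)}}[\log E_t]\ge g_t-r_t$.
  Let $W_t$ be as in Lemma~\ref{lem:avg}.
  Under $Q_0$, $S_t$ is independent of $Y^t$.
  Jensen's inequality and Lemma~\ref{lem:avg}(ii) therefore give
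  \[
    \cM_0(h_tW_t\mid S_t)\ge h_t\exp\{-r_t-(|S_t|+m_t)/n\}.
  \]
  By (A3), Lemma~\ref{lem:proj}, and Lemma~\ref{lem:avg}(i), every bounded stopping time $\tau$ satisfies
  \[
    \E_{Q_0}\bigl[h_\tau\exp\{-r_\tau-(|S_\tau|+m_\tau)/n\}\bigr]\le\ee.
  \]
  Monotone convergence as $n\to\infty$ gives~(ii).

  (iii) If $r_t=c$ for $t\le T$ and $r_t=\infty$ for $t>T$, then $\|\ee^{-r}h\|_{Q_0}=\ee^{-c}\eta_T$.
  Parts~(i) and~(ii) give the two bounds, and $\sup_T\eta_T=\|h\|_{Q_0}$ gives the criterion for boundedness.
  In the model of Section~\ref{sec:proof-price}, the computation in~\eqref{eq:ex-stop} with $W_t\equiv1$ gives
  \[
    \eta_T\ge\sum_{t\le T}\E_{Q_0}[h_t\ind(\zeta=t)]\ge(1-\delta)(1-T^2\delta)H_T.
  \]
  By~\eqref{eq:ex-upper}, $\log\eta_T-\Gamma^\circ_T$ approaches one as $\delta\to0$ and then $T\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gauss}}

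\begin{proof}[Proof of part (i)]
  Let $a=1-s^2$ and $Z_t=t^{1/2}\bar X_t/s$, so that $h_t=s\exp(aZ_t^2/2)$.
  Under $Q_0$, $t^{1/2}Z_t$ is a random walk with standard normal increments.
  Let $L=\log T$, $\ell=\log L$, and $z_T=(2\ell+\log\ell)^{1/2}$.
  By Theorem~\ref{thm:loc}(iii), it suffices to show that $\eta_T$ is within constant factors of $\exp(az_T^2/2)$.

  By the theorem of \citet{darling1956}, $(2\ell)^{1/2}\max_{t\le T}Z_t-2\ell-\frac12\log\ell$ converges in distribution to a shifted Gumbel variable.
  Since $(2\ell)^{1/2}z_T=2\ell+\frac12\log\ell+o(1)$, the probability that $\max_{t\le T}Z_t\ge z_T$ has a positive limit.
  Stopping at the first such time gives the lower bound.

  For the upper bound, we refine the blocking argument of \citet{corenflos2026}.
  For $z\ge1$, let $q=1+z^{-2}$, and split $\{1,\ldots,T\}$ into at most $1+2Lz^2$ blocks $\{t:q^k\le t<q^{k+1}\}$.
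  By L\'evy's inequality, the probability that $|Z_t|\ge z$ for some $t$ in a given block is at most
  \[
    2\pr\{|\N(0,1)|\ge zq^{-1/2}\}\le C_1z^{-1}\ee^{-z^2/2},
  \]
  where we used $z^2/q\ge z^2-1$, and $C_1$ and $C_2$ denote absolute constants.
  For $L\ge1$, it follows that $\pr(\max_{t\le T}|Z_t|\ge z)\le C_2Lz\ee^{-z^2/2}$.
  Therefore
  \[
    \eta_T\le\ee^{az_T^2/2}+C_2L\int_{z_T}^\infty az^2\ee^{-s^2z^2/2}\dd z=O\bigl\{\ee^{az_T^2/2}(1+Lz_T\ee^{-z_T^2/2})\bigr\}.
  \]
  Finally, $Lz_T\ee^{-z_T^2/2}=z_T\ell^{-1/2}=O(1)$.
\end{proof}

\begin{proof}[Proof of part (ii)]
  For the mixture $Q$, the num\'eraire is $E^\circ_t$, so $\nu_t=g_t$ \citep[Proposition~2]{corenflos2026}.
  Since $h_t\le s$, we have $\Gamma_T\le\Gamma^\circ_T\le\log s$.
  It remains to bound $\Gamma_T$ from below.

  Let $(E_t)$ have regret at most $r$ at every $t\le T$, and let $W_t=E_t/E^\circ_t$.
  We work with the joint distribution of $\theta\sim\N(0,\rho^2)$ and $X\sim Q_\theta$, and with $\cH_t=\sigma(\theta,X^t)$.
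  Let
  \[
    \tilde h_t=s\exp\{-(s^2-1)t(\bar X_t-\theta)^2/(2s^2)\}.
  \]
  For each fixed $\theta$, a stopping time of $(\cH_t)$ is a stopping time of $(\cF_t)$.
  Hence~\eqref{eq:change}, translated by $\theta$, gives $\|\tilde hW\|\le1$.

  Let $t_0=s^2/\rho^2$, let $\hat\theta_t=t\bar X_t/(t+t_0)$ be the posterior mean, and now let $Z_t=(t+t_0)^{1/2}(\hat\theta_t-\theta)/s$.
  Then $Z_t$ is standard normal and independent of $X^t$.
  For $u\le t$, $(Z_u,Z_t)$ is Gaussian with squared correlation $x_u=(u+t_0)/(t+t_0)$.
  Writing $\bar X_t-\theta$ as the sum of the independent centred variables $\bar X_t-\hat\theta_t$ and $\hat\theta_t-\theta$ gives
  \[
    \E[t(\bar X_t-\theta)^2/s^2\mid Z_t]=(tZ_t^2+t_0)/(t+t_0)\le Z_t^2+t_0/t.
  \]

  Fix $\varepsilon\in(0,1)$, and define
  \[
    \phi_t=\frac{\varepsilon}{t+t_0}\ind(|Z_t|\le\varepsilon,\ t\ge t_0/\varepsilon),\qquad A_t=\sum_{u\le t}\phi_u,\qquad\alpha_t=\E[A_t].
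  \]
  On $\{\phi_t>0\}$, we have $\E[\log\tilde h_t\mid Z_t]\ge\log s-(s^2-1)\varepsilon$.
  By independence, $\E[\log W_t\mid Z_t]\ge-r$ for $t\le T$.

  We next compare $\E[A_t\mid Z_t]$ with $\alpha_t$.
  Let $\omega=\pr(|Z_1|\le\varepsilon)$.
  For $u<t$, the conditional distribution of $Z_u$ given $Z_t$ is normal with variance $1-x_u$, so $\pr(|Z_u|\le\varepsilon\mid Z_t)\le\omega(1-x_u)^{-1/2}$.
  The function $f(x)=\{(1-x)^{-1/2}-1\}/x$ is increasing on $(0,1)$, with integral $2\log2$.
  Since the points $x_u$ have spacing $1/(t+t_0)$, and $\phi_t\le\varepsilon$,
  \[
    \E[A_t\mid Z_t]\le\alpha_t+\frac{\varepsilon\omega}{t+t_0}\sum_{u<t}f(x_u)+\varepsilon\le\alpha_t+3\varepsilon.
  \]

  The weights $\phi_t\ee^{-A_t}\le\ee^{-A_{t-1}}-\ee^{-A_t}$ sum to at most one.
  Lemma~\ref{lem:random} and Jensen's inequality given $Z_t$ therefore yield
  \[
    1\ge\sum_{t\le T}\E[\phi_t\ee^{-A_t}\tilde h_tW_t]\ge s\exp\{-r-(s^2+2)\varepsilon\}\sum_{t\le T}(\alpha_t-\alpha_{t-1})\ee^{-\alpha_t}.
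  \]
  Since $\alpha_t-\alpha_{t-1}\le\varepsilon$, the last sum is at least $\ee^{-\varepsilon}(1-\ee^{-\alpha_T})$.
  Hence
  \[
    \Gamma_T\ge\log s-(s^2+3)\varepsilon+\log(1-\ee^{-\alpha_T}).
  \]
  As $T\to\infty$, $\alpha_T\to\infty$.
  Letting $\varepsilon\to0$ afterwards completes the proof.
\end{proof}

\end{document}
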